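\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\ul}{\underline u}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the sharp Liouville theorem\\
for the Hardy--H\'enon $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu and Zhang recently proved that $-\Delta_pu=|x|^au^q$ has no nontrivial
nonnegative locally bounded weak solution in $\R^N$ in the whole subcritical
range. We give a short proof of their theorem under the same hypotheses. The
key inequality comes from testing the equation with successive minima of
translates of $u$. We use no symmetrization, auxiliary potential, or nonlinear
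potential theory. The only result we need from elliptic theory is interior
$C^1$ regularity.
\end{abstract}

\section{Introduction}

\begin{theorem}[Lu--Zhang {\cite[Theorem 1.1]{LZ}}]
Let $1<p<N$, $a>-p$, and
\[
 p-1<q<q_H(a):=\frac{p(N+a)}{N-p}-1 .
\]
Let $0\le u\in W^{1,p}_{\rm loc}(\R^N)\cap L^\infty_{\rm loc}(\R^N)$ satisfy
\begin{equation}\label{weak}
 \int|\nabla u|^{p-2}\nabla u\cdot\nabla\phi=\int|x|^au^q\phi
 \qquad\text{for all }\phi\in C_c^\infty(\R^N).
\end{equation}
Then $u=0$ almost everywhere.
\end{theorem}

\paragraph{Previous results.}
The range is sharp, since there are explicit positive radial solutions for
$q=q_H(a)$. For $a=0$ the theorem is due to Gidas and Spruck \cite{GS} when
$p=2$, and to Serrin and Zou \cite{SZ} for general $p$. For $p=2$ and general
$a$, see Garc\'ia-Meli\'an \cite{GM} and Li and Zhang \cite{LiZ}. For general
$p$ and $a\ge0$, Phan and Duong \cite{PD} proved the theorem when $N<p+1$ or
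$q<q_H(0)$, and conjectured the full range. Du and Zhou \cite{DZ} proved
nonexistence under a decay assumption.

To my knowledge, \cite{LZ} contains the only previous proof of the full
theorem. It follows the scheme of OpenAI's proof of the H\'enon--Lane--Emden
conjecture \cite{OAI}. The boundary term in the Pohozaev identity is controlled
by a \emph{directional pressure inequality}, averaged over almost radial
directions. This gives a universal local energy bound, and scaling finishes the
proof. In \cite{OAI} and its extensions \cite{MW,Le}, the pressure inequality
comes from a linear kernel, which is not available when $p\ne2$. Lu and Zhang
obtain it in three stages.
\begin{enumerate}
\item They solve an auxiliary $p$-Poisson problem with a cut-off source. They
compare its solution with a cut-off of $u$, using Picone's inequality and
separate estimates for $p\ge2$ and $p<2$.
\item They prove a pressure inequality for the auxiliary solution by
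differentiating a dual energy along Brock's continuous Steiner
symmetrization \cite{Br}.
\item They transfer the inequality back to $u$. This needs moment bounds for
the lengths of level intervals, which rest on the Wolff potential estimate of
Kilpel\"ainen and Mal\'y \cite{KM}.
\end{enumerate}

\paragraph{What is new.}
The new contribution is a direct proof of a pressure inequality for $u$ itself
(Lemma~\ref{key}). Together with a few lines that bound its error term
(Lemma~\ref{error}), it replaces all three stages and the theorems behind them.
It treats all $p$ at once, and it does not need $u$ to be strictly positive.

The idea is to lower $u$ step by step, by taking minima with its translates in
a fixed direction $e$. Each decrement is a test function for the translated
equation, and the resulting identities telescope. On the rising side of a hump
of $u$, the minimum at some step passes to the falling side. The convexity
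remainder at that step supplies the term $|\nabla u|^{p-2}(\partial_eu)^2$ of
the Pohozaev identity, with exactly the right constant.

\paragraph{What is borrowed.}
The overall scheme, the average over a small cap of directions, and the use of
polar coordinates to show that long level intervals are rare come from
\cite{OAI,LZ}. Pairing the two ends of a level interval is familiar from Steiner
symmetrization. The logarithmic test function in Lemma~\ref{error} and the
choice of radius in Section~\ref{final} are classical devices.
Lemma~\ref{poho} is a known form of the Pohozaev identity (see \cite{DMS}); we
include its short proof. The paper \cite{LZ} also classifies critical solutions
for $a<0$, by a separate argument that we do not discuss.

\paragraph{Notation.}
Throughout, $u$ is as in the theorem, and $C$ denotes constants that depend only
on $N,p,a,q$. Put
\[
 m=q+1>p,\qquad k(x)=|x|^a,\qquad A(\xi)=|\xi|^{p-2}\xi,\qquad
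 \rho=|\nabla u|^p+ku^m\in L^1_{\rm loc}(\R^N),
\]
with $A(0)=0$. The hypothesis $q<q_H(a)$ says that
\[
 \Gamma:=\frac{N+a}{m}-\frac{N-p}{p}>0 .
\]
Since $ku^q\in L^1_{\rm loc}$, mollification extends \eqref{weak} to all bounded,
compactly supported $\phi\in W^{1,p}$.

We quote one result \cite{DiB,To}: a locally bounded weak solution of
$-\Delta_pu=f$ in an open set $\Omega$, with $f\in L^\infty_{\rm loc}(\Omega)$,
has a representative in $C^1(\Omega)$. Thus $u\in C^1(\R^N\setminus\{0\})$.

For a unit vector $e$, set
\[
 G_e=\bigl(A(\nabla u)\cdot e\bigr)\,\partial_eu,\qquad
 S_e=G_e-\frac1p|\nabla u|^p+\frac1m\,ku^m .
\]
Then $0\le G_e=G_{-e}\le\rho$ and $|S_e-S_{e'}|\le2|e-e'|\rho$. By convexity,
\[
 D(\xi,\zeta):=\frac1p|\xi|^p-\frac1p|\zeta|^p-A(\zeta)\cdot(\xi-\zeta)\ge0 .
\]
Applying this with $\xi$ replaced by its reflection $\xi-2(\xi\cdot e)e$, which
has the same length, gives
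\begin{equation}\label{reflect}
 D(\xi,\zeta)\ge-2\,(\xi\cdot e)\,\bigl(A(\zeta)\cdot e\bigr).
\end{equation}

\section{The directional inequality}

In this section $h>0$, and $K$ is a compact set such that
\[
 K_h:=\{x:\dist(x,K)\le h\}\subset\{\tfrac12\le|x|\le2\}.
\]
For $x\in K$ and $e\in\Sp$ define
\[
 \ul_e(x)=\min_{0\le t\le h}u(x+te),\qquad
 R_e=\int_K\rho\,\Bigl(\frac{1+\ul_e}{1+u}\Bigr)^p .
\]

\begin{lemma}\label{key}
Let $\psi$ be a Lipschitz function on $\R^N$ that vanishes outside $K$, with
$0\le\psi\le1$ and $|\nabla\psi|\le1$. Then, for every $e\in\Sp$,
\[
 \int\psi S_e\le C\Bigl(h\int_{K_h}\rho+R_e+R_{-e}\Bigr).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a telescoping sum.}
For $n\ge1$ and $0\le j\le n$, put $t_j=jh/n$ and
\[
 u_j(x)=u(x+t_je),\qquad k_j(x)=k(x+t_je),\qquad v_j=\min\{u_0,\dots,u_j\}.
\]
These functions are Lipschitz near $K$. Recall that the gradients of two
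Lipschitz functions agree almost everywhere on the set where the functions
agree.

Test the equation $-\Delta_pu_j=k_ju_j^q$ with $\psi(v_{j-1}-v_j)$. On the set
$\{v_{j-1}>v_j\}$ we have $v_j=u_j$. Off this set, $v_{j-1}-v_j$ and its
gradient vanish almost everywhere. Hence
\begin{equation}\label{test}
 \int\psi A(\nabla v_j)\cdot\nabla(v_{j-1}-v_j)
 =\int\psi k_jv_j^q(v_{j-1}-v_j)-\int(v_{j-1}-v_j)A(\nabla u_j)\cdot\nabla\psi .
\end{equation}
Since $v_{j-1}\le u_{j-1}$, on $K$ we have
\begin{equation}\label{mesh}
 0\le v_{j-1}-v_j\le|u_{j-1}-u_j|\le\int_{t_{j-1}}^{t_j}|\nabla u(x+te)|\,dt .
\end{equation}
By H\"older's inequality, the last integral in \eqref{test} is therefore at most
$\frac hn\int_{K_h}\rho$ in absolute value. On the left of \eqref{test}, write
\[
 A(\nabla v_j)\cdot\nabla(v_{j-1}-v_j)
 =\frac1p|\nabla v_{j-1}|^p-\frac1p|\nabla v_j|^p-D(\nabla v_{j-1},\nabla v_j).
\]
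Summing over $j$ and discarding the term $|\nabla v_n|^p\ge0$, we get
\begin{equation}\label{tele}
 \int\psi\,(F_n+D_n)\le\frac1p\int\psi|\nabla u|^p+h\int_{K_h}\rho,
\end{equation}
where
\[
 F_n=\sum_{j=1}^nk_jv_j^q(v_{j-1}-v_j),\qquad
 D_n=\sum_{j=1}^nD(\nabla v_{j-1},\nabla v_j).
\]
Every term in these two sums is nonnegative. We now let $n\to\infty$.

\medskip
\emph{Step 2: the sum $F_n$.}
Fix $x\in K$. Then $\sum_jv_j^q(v_{j-1}-v_j)$ is a Riemann sum for
$\int s^q\,ds$ over $[v_n(x),u(x)]$. Its mesh tends to zero by \eqref{mesh}, and
$v_n(x)\to\ul_e(x)$. So it converges to $(u^m-\ul_e^m)/m$. Also
$k_j\ge(1-Ch)k$ on $K$. Finally, $0\le\ul_e\le u$ and $m>p$ give
\[
 \ul_e^m\le\Bigl(u\,\frac{1+\ul_e}{1+u}\Bigr)^m
 \le u^m\Bigl(\frac{1+\ul_e}{1+u}\Bigr)^p .
\]
Therefore
\begin{equation}\label{F}
 \int\psi\liminf_nF_n\ge\frac1m\int\psi ku^m-Ch\int_K\rho-R_e .
\end{equation}

\medskip
\emph{Step 3: the two sides of a hump.}
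Let $P$ be the set of points $x$ for which there is $L\in(0,h)$ such that the
segment from $x$ to $x^*:=x+Le$ avoids the origin and
\[
 u(x^*)=u(x),\qquad u(x+te)>u(x)\ \text{ for }0<t<L,\qquad
 \partial_eu(x)>0>\partial_eu(x^*).
\]
By the implicit function theorem, $P$ is open and $L=L(x)$ is $C^1$ on $P$. (The
middle condition persists under small changes of $x$: near the ends of the
segment by strict monotonicity, and elsewhere by continuity.) The map
$x\mapsto x^*$ is injective, because $x$ is the first point behind $x^*$ at the
same level. Its Jacobian determinant is $1+\partial_eL$. Differentiating
$u(x+L(x)e)=u(x)$ shows that this equals $\partial_eu(x)/\partial_eu(x^*)$. So
the map is a $C^1$ diffeomorphism onto an open set $P^*$, and
\begin{equation}\label{jac}
 \partial_eu(x)\,dx=|\partial_eu(x^*)|\,dx^* .
\end{equation}

We claim that
\begin{equation}\label{cover}
 \text{$P^*$ contains almost every $y\in K$ with $\partial_eu(y)<0$ and
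 $\ul_{-e}(y)<u(y)$.}
\end{equation}
For such $y$, the function $t\mapsto u(y-te)$ starts by rising, and first returns
to the level $u(y)$ at some $L\in(0,h)$. Thus $y\in P^*$ unless
$\partial_eu(y-Le)=0$. In that case $u(y)$ is a critical value of the restriction
of $u$ to the line $y+\R e$. The critical values of a $C^1$ function of one
variable form a null set, and the restriction is a local diffeomorphism at $y$.
So the exceptional points $y$ form a null subset of each line, and Fubini's
theorem gives \eqref{cover}.

\medskip
\emph{Step 4: the sum $D_n$.}
Let $x\in P\cap K$, and let $j$ be the first index with $t_j>L(x)$. Then
$u_i(x)\ge u(x)$ for $i<j$, and $u_j(x)<u(x)$ if $n$ is large. So
$v_{j-1}(x)=u(x)$ and $v_j(x)=u_j(x)$. For $x$ outside a null set independent of
$n$, the $j$th term of $D_n(x)$ is then $D(\nabla u(x),\nabla u(x+t_je))$.
Since $t_j\to L(x)$, inequality \eqref{reflect} gives
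\[
 \liminf_nD_n(x)\ge D\bigl(\nabla u(x),\nabla u(x^*)\bigr)
 \ge2\,\bigl|A(\nabla u(x^*))\cdot e\bigr|\,\partial_eu(x).
\]
Multiply by $\psi(x)$ and integrate over those $x\in P$ with $x^*\in K$. Using
\eqref{jac} and $\psi(x)\ge\psi(x^*)-h$, we obtain
\begin{equation}\label{D}
 \int\psi\liminf_nD_n\ge2\int_{P^*\cap K}(\psi-h)G_e
 \ge2\int_{\{\partial_eu<0\}}\psi G_e-2h\int_K\rho-2R_{-e}.
\end{equation}
The last step uses \eqref{cover} and $\int_{K\cap\{\ul_{-e}=u\}}\rho\le R_{-e}$.

\medskip
By Fatou's lemma, \eqref{tele}, \eqref{F} and \eqref{D} give
\[
 2\int_{\{\partial_eu<0\}}\psi G_e-\frac1p\int\psi|\nabla u|^p+\frac1m\int\psi ku^m
 \le C\Bigl(h\int_{K_h}\rho+R_e+R_{-e}\Bigr).
\]
Averaging this with the same inequality for $-e$ proves the lemma.
\end{proof}

After integration over directions, the error $R_e$ is of lower order than the
energy.

\begin{lemma}\label{error}
$\displaystyle\int_{\Sp}R_e\,de\le Ch^{-N}\int_{K_h}(1+u)^p$.
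\end{lemma}

\begin{proof}
Fix $0\le\chi\in C_c^\infty(B_3)$ with $\chi=1$ on $B_2$. Testing \eqref{weak}
with $\chi^p(1+u)^{1-p}$ gives
\[
 \int\chi^p\frac{ku^q}{(1+u)^{p-1}}+(p-1)\int\Bigl(\frac{\chi|\nabla u|}{1+u}\Bigr)^p
 \le p\int\Bigl(\frac{\chi|\nabla u|}{1+u}\Bigr)^{p-1}|\nabla\chi| .
\]
Young's inequality and $u^m\le u^q(1+u)$ then give
$\int_{B_2}\rho\,(1+u)^{-p}\le C$. For $x\in K$, polar coordinates centred at $x$
give
\[
 \frac{h^N}{N}\int_{\Sp}(1+\ul_e(x))^p\,de\le\int_{B_h(x)}(1+u)^p\le\int_{K_h}(1+u)^p .
\]
Multiply by $\rho(x)(1+u(x))^{-p}$ and integrate over $K$.
\end{proof}

\section{Proof of the theorem}\label{final}

Write $\omega=x/|x|$.

\begin{lemma}[Pohozaev identity]\label{poho}
Let $\eta\in C_c^\infty(\R^N)$ be radial and equal to $1$ near the origin, and
put $w=-x\cdot\nabla\eta$. Then
\begin{equation}\label{P}
 \frac{N+a}{m}\int\eta ku^m-\frac{N-p}{p}\int\eta|\nabla u|^p=\int wS_\omega .
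\end{equation}
\end{lemma}

\begin{proof}
Let $X\in C_c^\infty(\R^N\setminus\{0\};\R^N)$, and for small $|t|$ put
$U_t(x)=u(x+tX(x))$. By \eqref{weak},
\[
 \frac1p\int\bigl(|\nabla U_t|^p-|\nabla u|^p\bigr)-\int ku^q(U_t-u)
 =\int D(\nabla U_t,\nabla u)\ge0,
\]
with equality at $t=0$. The substitution $y=x+tX(x)$ in the term containing
$\nabla U_t$ shows that the left side is differentiable at $t=0$. Its derivative
there must vanish:
\[
 \int\Bigl(\sum_{i,j}A_i(\nabla u)\,\partial_iX_j\,\partial_ju
 -\frac1p|\nabla u|^p\diver X\Bigr)
 =\int ku^q\,X\cdot\nabla u=-\frac1m\int u^m\diver(kX).
\]
For a radial function $\eta$ and $X=\eta x$ we have
\[
 \partial_iX_j=\eta\delta_{ij}-w\omega_i\omega_j,\qquad
 \diver(kX)=\bigl((N+a)\eta-w\bigr)k .
\]
This proves \eqref{P} for radial $\eta\in C_c^\infty(\R^N\setminus\{0\})$. For
$\eta$ as in the lemma, apply this to $\eta(x)-\eta(x/\varepsilon)$. The extra
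terms are bounded by a fixed multiple of the integral of $\rho$ over a ball of
radius $O(\varepsilon)$, so they tend to zero with $\varepsilon$.
\end{proof}

\paragraph{An energy inequality.}
Put $E(r)=1+\int_{B_r}\rho$. Let
\[
 1\le r<r+\delta\le2,\qquad 0<\kappa\le\delta/2,\qquad h=\kappa^{N+1},\qquad
 K=\{r\le|x|\le r+\delta/2\}.
\]
Then $K_h\subset\{\frac12\le|x|\le r+\delta\}$. Choose a smooth radial
nonincreasing $\eta$, equal to $1$ on $B_r$ and to $0$ outside $B_{r+\delta/2}$,
with $|\nabla\eta|+|\nabla^2\eta|\le C\delta^{-2}$. Then $w=-x\cdot\nabla\eta$ is
nonnegative and vanishes outside $K$. Put
\[
 M=N(N+2),\qquad
 Z=\delta^{-2}\Bigl(\kappa\int_{K_h}\rho+\kappa^{-M}\int_{K_h}(1+u)^p\Bigr).
\]

For $e\in\Sp$ let
\[
 \psi_e(x)=c_\kappa\,w(x)\,\bigl(\kappa-|e-\omega|\bigr)_+ ,
\]
where the constant $c_\kappa\le C\kappa^{-N}$ is chosen so that
$\int_{\Sp}\psi_e\,de=w$. We have
$\psi_e+|\nabla\psi_e|\le C\delta^{-2}\kappa^{-N}$, and
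$|S_\omega-S_e|\le2\kappa\rho$ wherever $\psi_e>0$. Apply Lemma~\ref{key} to
$\psi_e/(C\delta^{-2}\kappa^{-N})$, integrate in $e$, and use Lemma~\ref{error}:
\begin{equation}\label{bdry}
 \int wS_\omega\le2\kappa\int w\rho
 +C\delta^{-2}\kappa^{-N}\Bigl(h\int_{K_h}\rho+h^{-N}\int_{K_h}(1+u)^p\Bigr)\le CZ .
\end{equation}

Next, testing \eqref{weak} with $\eta u$ gives
\[
 J:=\int\eta|\nabla u|^p-\int\eta ku^m=-\int uA(\nabla u)\cdot\nabla\eta .
\]
Since $u|\nabla u|^{p-1}\le\kappa|\nabla u|^p+\kappa^{1-p}u^p$ and $p-1<M$, we have
$|J|\le CZ$. The left side of \eqref{P} equals
$\Gamma\int\eta ku^m-\frac{N-p}{p}J$. As $\Gamma>0$, \eqref{bdry} yields
\[
 \int\eta\rho=2\int\eta ku^m+J\le CZ .
\]
Let $\theta=p/m<1$. Since $k\ge1/C$ on $K_h$, H\"older's inequality gives
$\int_{K_h}(1+u)^p\le CE(r+\delta)^\theta$. Hence, with
$C_0=C_0(N,p,a,q)\ge1$,
\begin{equation}\label{iter}
 E(r)\le C_0\,\delta^{-2}\bigl(\kappa E(r+\delta)+\kappa^{-M}E(r+\delta)^\theta\bigr).
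\end{equation}

\paragraph{A universal bound.}
Let $b=(2M+2)/(1-\theta)$. Choose $r\in[1,2)$ to maximize the continuous function
$(2-r)^bE(r)$ on $[1,2]$, and put $\delta=(2-r)/2$. By maximality,
\[
 E(r+\delta)\le2^bE(r),\qquad E(1)\le(2\delta)^bE(r).
\]
Take $\kappa=\delta^2/(2^{b+1}C_0)$ in \eqref{iter}. The first term on the right
is then at most $E(r)/2$. So $E(r)\le C\delta^{-2M-2}E(r)^\theta$, that is,
$\delta^bE(r)\le C$. Therefore
\begin{equation}\label{univ}
 \int_{B_1}|x|^au^m\le E(1)\le C,
\end{equation}
with $C$ independent of the solution $u$.

\paragraph{Scaling.}
Let $\beta=(p+a)/(m-p)$. For every $\lambda>0$, the function
$\lambda^\beta u(\lambda x)$ also satisfies the hypotheses of the theorem.
Applying \eqref{univ} to it gives
\[
 \int_{B_\lambda}|x|^au^m\le C\lambda^{N+a-\beta m},
 \qquad\text{where}\quad N+a-\beta m=-\frac{pm\,\Gamma}{m-p}<0 .
\]
Letting $\lambda\to\infty$ shows that $u=0$ almost everywhere. \qed

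\end{document}
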